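\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\omega}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\init}{in}

\title{The Positive Bergman Complex, One Circuit at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ardila, Klivans, and Williams proved that a weight vector lies in the
positive Bergman fan of an oriented matroid exactly when its sublevel
sets are positive flats. Hence the positive Bergman complex realizes
the order complex of the proper part of the Las Vergnas face lattice.
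We prove their theorem in a few lines. Each signed circuit determines
an interval, running from the largest weight on its negative part to
the largest weight on its positive part, and every condition in the
theorem says that all these intervals are empty. The proof needs
neither minors nor the theory of unoriented Bergman complexes.
\end{abstract}

\maketitle

\section{Introduction}

In~\cite{Sturmfels}, Sturmfels attached to every matroid a
\emph{Bergman complex}, modeled on the logarithmic limit-set
\cite{Bergman} of a linear space. Ardila and Klivans~\cite{AK}
described this complex by flags of flats. Following the work of Speyer
and Williams~\cite{SW} on positive tropical varieties, Ardila,
Klivans, and Williams~\cite{AKW} defined the \emph{positive Bergman
complex} $\B^+(M)$ of an oriented matroid $M$. It consists of the
normalized weight vectors $\w$ whose initial oriented matroid $M_\w$
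is acyclic. Their main theorem, conjectured by Sturmfels, describes it
by flags of positive flats \cite[Theorem~3.4, Corollary~3.5]{AKW}.

The proof in~\cite{AKW} passes through the unoriented theory. To show
that the members of a flag are positive flats, it first shows that
they are flats, by the theorem of Ardila and Klivans. It then
recognizes positive flats by the acyclicity of a contraction, and
lifts a circuit of that contraction back to $M$. A second route is to
decompose $M_\w$ as a direct sum of minors~\cite{AK, ARW} and to
determine the topes of the sum; see \cite[Lemma~3.1]{RRS} and
\cite[Section~3]{Liu}. The theorem has also been extended to other
orthants by J\"urgens~\cite{Jurgens}, to real Bergman fans by
Celaya~\cite{Celaya} (see also Kuehn and Kuhrs~\cite{KK}), and, in its
description by acyclic initial matroids, to the valuated setting by
Olarte, Rinc\'on, and Smith~\cite{ORS}.

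We replace both routes by one observation: a single circuit $C$
prevents the set $\{e : \w_e \le t\}$ from being a positive flat
exactly when
\[
\max_{e \in C^-} \w_e \;\le\; t \;<\; \max_{e \in C^+} \w_e .
\]
All the implications in the theorem can be read from this line at
once. The ingredients are familiar. Testing circuits against sublevel
sets is standard for unoriented matroids \cite[Section~4.2]{MS}, and
orthogonality already gives the implication $3 \Rightarrow 2$ of
Theorem~\ref{main} in~\cite{AKW}. The equivalence $2 \Leftrightarrow 3$
is also part of the comparison between real Bergman fans and real
tropical linear spaces in~\cite{Celaya, KK}. We have not compared our
argument with the proofs given there, and we claim no priority for
the use of sublevel sets. Our point is that the whole theorem needs
nothing more.

Section~\ref{Mw} introduces $M_\w$. Section~\ref{PosBerg} proves the
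theorem and the statement about order complexes, using only
definitions. Two of those definitions have a second standard form, and
we prove that no work is concealed by our choice: the circuits of
$M_\w$ are treated in Proposition~\ref{welldefined}, and positive
flats in Section~\ref{Cocircuits}. Section~\ref{Top} deduces that
$\B^+(M)$ is a sphere. No result of~\cite{AK} or~\cite{AKW} is assumed
anywhere.

\section{The Initial Oriented Matroid $M_\w$}\label{Mw}

A \emph{signed set} is a pair $X=(X^+,X^-)$ of disjoint subsets of
$[n]=\{1,\dots,n\}$, which we also view as a vector in
$\{+,-,0\}^n$. Its \emph{support} is $\ul{X}=X^+\cup X^-$. It is
\emph{positive} if $X^+\neq\emptyset$ and $X^-=\emptyset$. We write
$Y\le X$ if $Y^+\subseteq X^+$ and $Y^-\subseteq X^-$, and we say that
$X$ and $Y$ \emph{clash} at $e$ if $X_e=-Y_e\neq 0$.

Let $M$ be an oriented matroid on $[n]$, with set of signed circuits
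$\CC$. It is \emph{acyclic} if no circuit is positive. Given
$\w\in\R^n$, the \emph{initial form} $\init_\w(C)$ of a circuit $C$ is
the restriction of $C$ to the elements of largest weight in $\ul{C}$.
Let $\II=\{\init_\w(C) : C\in\CC\}$. The circuits of $M_\w$ are, by
definition, the members of $\II$ which are minimal under $\le$.

The \emph{flag} $\FF(\w)$ is the chain
$\emptyset=F_0\subset F_1\subset\dots\subset F_{k+1}=[n]$ formed by
the distinct sublevel sets
\[
F(t)=\{e\in[n] : \w_e\le t\},\qquad t\in\R.
\]
The flag records the relative order of the weights, so it determines
$M_\w$.

\begin{example}\label{K4}
Orient each edge of $K_4$ towards its larger endpoint, and number the
edges $12,13,14,23,24,34$ by $1,\dots,6$. Up to sign, the circuits are
\[
1\bar{2}4,\quad 1\bar{3}5,\quad 2\bar{3}6,\quad 4\bar{5}6,\quad
1\bar{2}5\bar{6},\quad 1\bar{3}46,\quad 2\bar{3}\bar{4}5,
\]
where a bar marks a negative element. The vector $\w=(0,2,1,2,1,2)$
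has flag $\emptyset\subset 1\subset 135\subset[6]$. Up to sign, the
circuits of $M_\w$ are $\bar{2}4$, $\bar{3}5$, $26$ and $46$, so
$M_\w$ is not acyclic.
\end{example}

The rest of this section checks that $M_\w$ is an oriented matroid. It
also checks that $M_\w$ is unchanged if minimality is read in terms of
supports, as in~\cite{ORS}; the two readings are used interchangeably
in~\cite{AKW}. Recall the circuit axioms \cite[Section~3.2]{RedBook}:
\begin{enumerate}
\item[C1.] Every circuit has nonempty support.
\item[C2.] $\CC=-\CC$.
\item[C3.] If $X,Y\in\CC$ and $\ul{Y}\subseteq\ul{X}$, then $Y=\pm X$.
\item[C4.] If $X,Y\in\CC$ clash at $e$ and $Y\neq-X$, then some
$Z\in\CC$ satisfies
\begin{equation}\label{elim}
Z^+\subseteq(X^+\cup Y^+)\setminus e,\qquad
Z^-\subseteq(X^-\cup Y^-)\setminus e.
\end{equation}
\end{enumerate}
Given C1--C3, axiom C4 is equivalent to its strong form
\cite[Theorem~3.2.5]{RedBook}:
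\begin{enumerate}
\item[C4$'$.] If $X,Y\in\CC$ clash at $e$ but not at $f\in\ul{X}$,
then some $Z\in\CC$ satisfies \eqref{elim} and $f\in\ul{Z}$.
\end{enumerate}

\begin{proposition}\label{welldefined}
A member of $\II$ is minimal under $\le$ if and only if its support is
minimal among the supports of members of $\II$. These minimal members
are the circuits of an oriented matroid.
\end{proposition}

\begin{proof}
First, $\II$ itself satisfies C4$'$. Suppose that $\init_\w(C)$ and
$\init_\w(C')$ clash at $e$ but not at an element $f$ of
$\init_\w(C)$. Both circuits have largest weight $\w_e=\w_f$, so $C$
and $C'$ also clash at $e$ and not at $f$. The circuit $Z$ given by
C4$'$ is supported in $\ul{C}\cup\ul{C'}$ and contains $f$, so it has
the same largest weight. Restricting \eqref{elim} to the elements of
that weight shows that $\init_\w(Z)$ is as required.

Now let $X\in\II$ be minimal under $\le$. We claim that no
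$Y\in\II$ other than $\pm X$ is supported in $\ul{X}$. Otherwise,
choose such a $Y$ having the fewest clashes with $X$. There is a clash
at some $e$, or else $Y\le X$ and so $Y=X$. There is no clash at some
$f\in\ul{X}$, or else $Y=-X$. By C4$'$ we obtain $Z\in\II$ supported
in $\ul{X}\setminus e$, so $Z\ne\pm X$. By \eqref{elim}, $Z$ clashes
with $X$ only where $Y$ does, and not at $e$. This contradicts the
choice of $Y$.

The claim gives C3, and shows that $\ul{X}$ is minimal. Conversely, a
member of minimal support is clearly minimal under $\le$. Axioms C1
and C2 are inherited from $\CC$. For C4, let $X$ and $Y\neq-X$ be
minimal members which clash at $e$. They cannot clash on all of
$\ul{X}$, since then $-X\le Y$. So C4$'$ gives $Z\in\II$ satisfying
\eqref{elim}, and any minimal member below $Z$ satisfies it too.
\end{proof}

The first paragraph of this proof is the lifting argument of
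\cite[Proposition~2.3]{AKW}. The second adapts the usual way of
extracting a conforming circuit from a vector of an oriented matroid.

\section{The Positive Bergman Complex and Its Flags}\label{PosBerg}

The \emph{positive Bergman fan} of $M$ is the set of $\w\in\R^n$ for
which $M_\w$ is acyclic. The \emph{positive Bergman complex} $\B^+(M)$
is its intersection with the sphere $\sum\w_e=0$, $\sum\w_e^2=1$. The
\emph{fine subdivision} of $\B^+(M)$ puts two points in the same cell
when they have the same flag.

Signed sets $X$ and $Y$ are \emph{orthogonal} if the products $X_eY_e$
are all zero or include both signs. A \emph{covector} is a signed set
orthogonal to every circuit; see \cite[Section~3.7]{RedBook} or
\cite[Section~2.2]{ORS}. A set $F\subseteq[n]$ is a \emph{positive
flat} if it is the zero set of a covector with no negative entries,
that is, if $([n]\setminus F,\emptyset)$ is a covector. Since
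$\CC=-\CC$, this definition says:
\begin{equation}\label{posflat}
\begin{gathered}
F\text{ is a positive flat if and only if}\\
\text{no circuit }C\text{ has }C^-\subseteq F\text{ and }
C^+\not\subseteq F.
\end{gathered}
\end{equation}
In particular, $[n]$ is always a positive flat, and $\emptyset$ is one
exactly when $M$ is acyclic. No circuit has just one element outside a
positive flat, so positive flats are indeed flats.

We can now prove \cite[Theorem~3.4]{AKW}.

\begin{theorem}\label{main}
For every oriented matroid $M$ on $[n]$ and every $\w\in\R^n$, these
three conditions are equivalent:
\begin{enumerate}
\item[1.] $M_\w$ is acyclic.
\item[2.] The initial form of every circuit of $M$ has elements of
both signs.
\item[3.] Every member of the flag $\FF(\w)$ is a positive flat of
$M$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a circuit $C$, let $m^-(C)$ and $m^+(C)$ be the largest weights on
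$C^-$ and on $C^+$, with $\max\emptyset=-\infty$. We show that each
condition fails if and only if
\begin{equation}\label{star}
m^-(C)<m^+(C)\quad\text{for some circuit }C.
\end{equation}
This inequality says that $\init_\w(C)$ is positive. Since $\CC=-\CC$,
\eqref{star} is the negation of~2. Below a positive initial form lies
a minimal one, which is again positive, so \eqref{star} is also the
negation of~1. Finally, by \eqref{posflat}, the set $F(t)$ fails to be
a positive flat if and only if
\[
m^-(C)\le t<m^+(C)\quad\text{for some circuit }C,
\]
and this happens for some $t\in\R$ if and only if \eqref{star} holds.
\end{proof}

The proof uses only axioms C1 and C2. It also tells us, for an
arbitrary $\w$, which members of the flag are positive flats: they are
the sets $F(t)$ with $t$ outside all the intervals $[m^-(C),m^+(C))$.

\begin{example}
In Example~\ref{K4}, the only nonempty interval is $[1,2)$. It comes,
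for instance, from the circuit $2\bar{3}6$. Thus $\emptyset$, $1$ and
$[6]$ are positive flats, while the flat $F(1)=135$ is not.
\end{example}

If $M$ is not acyclic, then condition 3 fails at $F_0=\emptyset$, and
$\B^+(M)$ is empty. If $M$ is acyclic, its positive flats, ordered by
inclusion, form the \emph{Las Vergnas face lattice}
$\FF_{\ell v}(M)$, with bottom $\emptyset$ and top $[n]$.

\begin{corollary}\label{ordercomplex}
If $M$ is acyclic, then $\B^+(M)$ with its fine subdivision
geometrically realizes the order complex of
$\FF_{\ell v}(M)\setminus\{\emptyset,[n]\}$.
\end{corollary}

\begin{proof}
Let $v_F$ be the indicator vector of $[n]\setminus F$. A vector $\w$
has flag $\emptyset\subset F_1\subset\dots\subset F_k\subset[n]$ if
and only if
\[
\w=c\,(1,\dots,1)+\lambda_1v_{F_1}+\dots+\lambda_kv_{F_k}
\qquad\text{with } c\in\R \text{ and all }\lambda_i>0.
\]
The coefficients are unique: $c$ is the smallest weight, and the
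$\lambda_i$ are the gaps between consecutive weights.

Send each vertex $F$ of the order complex to $v_F$ and extend
linearly. Then subtract the mean of the coordinates and rescale to
unit length. This continuous map takes the open simplex of each chain
bijectively onto the set of points of the sphere with that flag. By
Theorem~\ref{main}, these sets are exactly the fine cells of
$\B^+(M)$. The map is therefore a bijection onto $\B^+(M)$, and it is
a homeomorphism because the order complex is compact.
\end{proof}

\section{Connection with Positive Cocircuits}\label{Cocircuits}

Covectors are often defined from cocircuits instead. For each
hyperplane $H$ of the underlying matroid, there is exactly one pair
$\pm D$ of signed sets with support $[n]\setminus H$ which are
orthogonal to all circuits \cite[Section~3.4]{RedBook}. These are the
\emph{cocircuits}. The \emph{composition} of a list of signed sets
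takes the first nonzero entry in each coordinate, or $0$ if there is
none. One may then define covectors to be compositions of cocircuits.

The two definitions are well known to agree. For readers who start
from the second, we prove the case that concerns us. The argument is
the classical induction for Minty's painting lemma~\cite{Minty}, which
Bland and Las Vergnas~\cite{BL} established for oriented matroids.

\begin{proposition}
A set $F$ is a positive flat in the sense of \eqref{posflat} if and
only if $([n]\setminus F,\emptyset)$ is a composition of cocircuits.
\end{proposition}

\begin{proof}
A composition of cocircuits is orthogonal to every circuit $C$, since
the first factor which meets $C$, if any, supplies products of both
signs.

For the converse, fix $e\notin F$. We prove the following for disjoint
sets $K,P\subseteq[n]\setminus e$, by induction on $|P|$.
\begin{quote}
\emph{If no circuit $C$ supported in $K\cup P\cup e$ has $e\in C^+$
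and $C^-\subseteq K$, then some cocircuit $D$ is positive at $e$, zero
on $K$, and nonnegative on $P$.}
\end{quote}
If $P=\emptyset$, then $e$ is not in the span of $K$, so some
hyperplane contains $K$ and misses $e$. This gives $D$.

Otherwise pick $g\in P$. If the hypothesis holds for
$(K\cup g,P\setminus g)$, we are done by induction. If not, some
circuit $C$ supported in $K\cup P\cup e$ has $e\in C^+$ and
$C^-\subseteq K\cup g$, and necessarily $g\in C^-$. Let $D$ be the
cocircuit given by induction for $(K,P\setminus g)$. Then $C_eD_e=+$,
and $C_hD_h\ge0$ for all $h\neq g$. Orthogonality forces $D_g=+$, so
$D$ is as required.

By \eqref{posflat}, we may take $K=F$ and $P=[n]\setminus(F\cup e)$.
This gives a positive cocircuit which contains $e$ and misses $F$.
Composing these over all $e\notin F$ gives
$([n]\setminus F,\emptyset)$.
\end{proof}

\section{The Topology of $\B^+(M)$}\label{Top}

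As in~\cite{AKW}, the topology of $\B^+(M)$ now follows from a known
property of the Las Vergnas face lattice, which we quote.

\begin{theorem}\cite[Theorem~4.3.5, Proposition~4.7.8]{RedBook}
\label{sphere}
For an acyclic oriented matroid $M$ of rank $r$, the poset
$\FF_{\ell v}(M)\setminus\{\emptyset,[n]\}$ is the poset of cells of a
regular cell decomposition of $S^{r-2}$. Its order complex is
therefore homeomorphic to $S^{r-2}$.
\end{theorem}

Corollary~\ref{ordercomplex} and Theorem~\ref{sphere} recover
\cite[Corollary~5.3]{AKW}.

\begin{corollary}
If $M$ is an acyclic oriented matroid of rank $r$, then $\B^+(M)$ is
homeomorphic to $S^{r-2}$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AK} F. Ardila and C. Klivans.
\emph{The Bergman complex of a matroid and phylogenetic trees.}
J. Combin. Theory Ser. B 96 (2006), 38--49.

\bibitem{AKW} F. Ardila, C. Klivans, and L. Williams.
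\emph{The positive Bergman complex of an oriented matroid.}
European J. Combin. 27 (2006), 577--591. \textsf{arXiv:math/0406116}.

\bibitem{ARW} F. Ardila, V. Reiner, and L. Williams.
\emph{Bergman complexes, Coxeter arrangements, and graph
associahedra.} \textsf{arXiv:math/0508240}, 2005.

\bibitem{Bergman} G. Bergman.
\emph{The logarithmic limit-set of an algebraic variety.}
Trans. Amer. Math. Soc. 157 (1971), 459--469.

\bibitem{RedBook} A. Bj\"orner, M. Las Vergnas, B. Sturmfels,
N. White, and G. Ziegler. \emph{Oriented matroids.}
Cambridge University Press, 1993.

\bibitem{BL} R. Bland and M. Las Vergnas.
\emph{Orientability of matroids.}
J. Combin. Theory Ser. B 24 (1978), 94--123.

\bibitem{Celaya} M. Celaya.
\emph{Lattice points, oriented matroids, and zonotopes.}
Ph.D. thesis, Georgia Institute of Technology, 2019.

\bibitem{Jurgens} C. J\"urgens.
\emph{Real tropical singularities and Bergman fans.}
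\textsf{arXiv:1802.01838}, 2018.

\bibitem{KK} K. Kuehn and A. Kuhrs.
\emph{The signed Goldman--Iwahori space and real tropical linear
spaces.} \textsf{arXiv:2407.02619}, 2024.

\bibitem{Liu} Y. Liu.
\emph{Mod 2 magnitude cohomology ring of real hyperplane
arrangements.} \textsf{arXiv:2608.24869}, 2026.

\bibitem{MS} D. Maclagan and B. Sturmfels.
\emph{Introduction to tropical geometry.}
American Mathematical Society, 2015.

\bibitem{Minty} G. Minty.
\emph{On the axiomatic foundations of the theories of directed linear
graphs, electrical networks and network-programming.}
J. Math. Mech. 15 (1966), 485--520.

\bibitem{ORS} J. A. Olarte, F. Rinc\'on, and B. Smith.
\emph{The topology of real tropical linear spaces.}
\textsf{arXiv:2612.01369}, 2026.

\bibitem{RRS} J. Rau, A. Renaudineau, and K. Shaw.
\emph{Real phase structures on matroid fans and matroid orientations.}
\textsf{arXiv:2106.08728}, 2021.

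\bibitem{SW} D. Speyer and L. Williams.
\emph{The tropical totally positive Grassmannian.}
J. Algebraic Combin. 22 (2005), 189--210.

\bibitem{Sturmfels} B. Sturmfels.
\emph{Solving systems of polynomial equations.}
CBMS Regional Conference Series in Mathematics 97,
American Mathematical Society, 2002.

\end{thebibliography}
\end{document}
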